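\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Copolymer Stars with Many Arms:\\
Resummed dimension spectra and a demixing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponents of copolymer stars in $d=4-\eps$ dimensions are known to
order $\eps^4$, with coefficients that grow rapidly with the number of
arms $f$. We sum the two highest powers of $f$ at every order in $\eps$,
for stars of two sets of random walks, of self-avoiding and random walks,
and of mutually avoiding walks. The result passes checks at three and four
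loops and predicts these terms at five loops and beyond. It also shows an
effect that no finite order can detect: at a finite value of $f\eps$ the
two species demix and the star loses its spherical symmetry. For two sets
of random walks we locate this transition exactly at every composition,
by means of a sharp inequality on the three-sphere. Both convexity
properties of the spectrum hold for the resummed leading term on either
side of the transition.
\end{abstract}

\section{Introduction}

One family of exponents governs the scaling of polymer networks
\cite{Dup89}, the moments of the diffusive flux onto an absorbing chain
\cite{CW}, and the non-intersection of random walks \cite{Dup88}.
Von Ferber and Holovatch \cite{FH} identified these exponents with the
dimensions of composite operators in a field theory of several polymer
species. For a star with $f_1$ and $f_2$ arms of two species, all of size
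$R$, they are defined by the partition function
\begin{equation}
{\cal Z}_{*f_1f_2}\sim(R/\ell)^{\eta_{f_1f_2}-f_1\eta_{20}-f_2\eta_{02}},
\end{equation}
where $\ell$ is a microscopic length. Three cases are of interest. In case
G two sets of random walks avoid each other. In case U the $f_1$ arms of
the first set are in addition self- and mutually avoiding. In case MAW
there are $f$ random walks, each of which avoids all the others.

The three spectra were computed to order $\eps^3$ in \cite{FH}, and to
order $\eps^4$ by Schulte-Frohlinde, Holovatch, von Ferber and Blumen
\cite{SF}. To our knowledge this remains the highest order published for
them. In $d=2$ exact formulas have since been found \cite{2D}. In $d=3$
recent simulations reach up to nine walks \cite{Shi}.

The coefficient of $\eps^L$ is a polynomial of degree $L+1$ in the arm
numbers. The effective expansion parameter is therefore $f\eps$, as noted
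in \cite{FH}, and the authors of \cite{SF} asked for a method that
incorporates the behaviour at large $f$. We put $x_a=\eps f_a$ and order
the series as
\begin{equation}\label{ds}
-\eta_{f_1f_2}=\frac1\eps F_0(x_1,x_2)+F_1(x_1,x_2)+O(\eps).
\end{equation}
Here $F_0$ collects the terms of degree $L+1$ and $F_1$ those of degree
$L$, for all $L$. We determine both functions in all three cases. We then
ask how far the summed series can be followed. In case G it gives the
exponent up to an explicit curve in the $(x_1,x_2)$ plane and no further.

Our tool is the semiclassical expansion at large charge \cite{HORW}, in
the form given by Badel, Cuomo, Monin and Rattazzi \cite{BCMR}. It has been
applied to the $O(n)$ model \cite{ON} and to matrix models \cite{UN}.
The homopolymer star is the case $n=0$ of \cite{ON}, and it is also known
to five and six loops \cite{phiQ}. We claim nothing new for it.
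Inhomogeneous states of large charge are known in the $O(4)$ model
\cite{inhom}, and the instability found below is of the kind familiar from
immiscible Bose condensates \cite{BEC}. What we add are the copolymer and
MAW spectra, their transition, and the proof that in case G no other state
takes over before the instability is reached. The field theory is treated
at the level of rigour usual for the $\eps$-expansion. The statements about
the variational problem that it produces are proved.

\section{Theory}

We take one critical $n$-component field for each species,
\begin{equation}
{\cal L}=\frac12\sum_a\int{\rm d}^dr\,(\nabla\phi_a)^2
+\frac1{4!}\sum_{a,b}u_{ab}\int{\rm d}^dr\,\phi_a^2\phi_b^2,
\qquad n\to0 .
\end{equation}
The core of a star is a traceless symmetric product of $f_a$ fields of
each species \cite{Dup89,FH}. We use its component $\prod_a\Phi_a^{f_a}$,
with $\Phi_a=(\phi_a^1+i\phi_a^2)/\sqrt2$. Let $\Delta_f$ be its dimension
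and $\Delta_a$ that of $\phi_a$. Then
\begin{equation}\label{eta}
-\eta_f=\Delta_f-\sum_af_a\Delta_a,\qquad
\Delta_a=m+O(\eps^2),\qquad m=d/2-1 .
\end{equation}

Write $u_{ab}=12\,\Omega\,\kappa^\eps g^0_{ab}$, where $\Omega$ is the area
of the unit sphere $S^{d-1}$ and $\kappa$ is the renormalization scale.
In minimal subtraction the two-loop flow \cite{SLK} reads, for $a=b$ as
well as $a\ne b$,
\begin{equation}\label{beta}
\beta_{ab}=g_{ab}\Big[-\eps+2g_{ab}+g_{aa}+g_{bb}-2g_{ab}^2
-3g_{ab}(g_{aa}+g_{bb})-\tfrac54(g_{aa}^2+g_{bb}^2)\Big].
\end{equation}
Its fixed points have the form $g^*_{ab}=\eps A_{ab}+\eps^2B_{ab}+\dots$,
with nonzero entries
\begin{equation}
\begin{aligned}
{\rm G}:&\quad A_{12}=\tfrac12,\quad B_{12}=\tfrac14,\\
{\rm U}:&\quad A_{11}=\tfrac14,\quad B_{11}=\tfrac{21}{128},\quad
A_{12}=\tfrac38,\quad B_{12}=\tfrac{61}{256}.
\end{aligned}
\end{equation}
In case MAW every pair of distinct species is coupled as in case G.

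At a fixed point we use conformal invariance to pass to the cylinder
$\mathbb R\times S^{d-1}$, of radius $1/\kappa=1$. There the fields have
mass $m$, and $\Delta_f$ is the lowest energy at charges $f_a$. At fixed
$x_a$ the action is of order $1/\eps$, so that (\ref{ds}) is the loop
expansion around a classical state \cite{BCMR}.

Let $\av\cdot$ denote the normalized average over the sphere, and write
\[
|\Phi_a|^2=\frac{Y_a\psi_a^2}{2\eps\Omega},\qquad \psi_a\ge0,\qquad
\av{\psi_a^2}=1,\qquad D_a=\av{|\nabla\psi_a|^2}.
\]
The function $\psi_a^2$ is the angular profile of species $a$. By the
Cauchy--Schwarz inequality the kinetic energy at charge $f_a$ is at least
$f_a^2/(4\Omega\av{|\Phi_a|^2})$, with equality for uniform rotation of the
phase. The classical energy on $S^3$ is thus $\E/\eps$, and
\begin{equation}\label{var}
\begin{gathered}
F_0=\min_{Y,\psi}\E-\sum_ax_a,\\
\E=\frac12\sum_a\Big[\frac{x_a^2}{Y_a}+Y_a(1+D_a)\Big]
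+\frac12\sum_{a,b}A_{ab}Y_aY_b\av{\psi_a^2\psi_b^2}.
\end{gathered}
\end{equation}
For $x_a>0$ the minimum is attained, since $H^1(S^3)$ embeds compactly in
$L^4$.

For constant profiles $\E$ is strictly convex in the $\ln Y_a$. We call its
unique minimum $Y_a=y_a$ the \emph{mixed state}. It is given by
\begin{equation}\label{mix}
x_a=\mu_ay_a,\qquad \mu_a^2=1+2\sum_bA_{ab}y_b,\qquad
F_0=\sum_ax_a\Big(\frac{3\mu_a^2+1}{4\mu_a}-1\Big),
\end{equation}
where $\mu_a$ is the frequency of rotation of $\Phi_a$. We show in
Section III that it is the true minimum for small $x$. It is therefore the
state that generates the perturbation series.

For the next order we need this state in $d$ dimensions and at arbitrary
coupling. It has $\mu_a^2=m^2+S_a$, with
\begin{equation}\label{KS}
S_a=2\sum_bg_{ab}\frac{f_b}{\mu_b},\qquad
K_{ab}=2g_{ab}\Big(\frac{f_af_b}{\mu_a\mu_b}\Big)^{1/2}.
\end{equation}
We regard $S$ as a diagonal matrix; the matrix $K$ will couple the
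fluctuations. Since the state is stationary, its energy responds to a
change of parameters by
\begin{equation}\label{dE}
\delta E=\frac12\sum_{a,b}\delta g_{ab}\frac{f_af_b}{\mu_a\mu_b}
+m\,\delta m\sum_a\frac{f_a}{\mu_a}.
\end{equation}

Harmonics of angular momentum $l$ have Laplace eigenvalue $J^2=j^2-m^2$,
where $j=l+m$, and multiplicity
$n_l=2j\,\Gamma(l+2m)/[l!\,\Gamma(2m+1)]$. In the rotating frame, at
Euclidean frequency $\nu$, put $w=\nu^2+J^2$. The amplitude fluctuations
have kernel $w+2K$ and the phase fluctuations have kernel $w$. The two are
coupled by $\pm2\nu\mu_a$. Their determinant is
$\det[w^2+2wK+4\nu^2(m^2+S)]$.

At $K=0$ the frequencies are $(J^2+\mu_a^2)^{1/2}\pm\mu_a$. The remaining
$n-2$ components of $\phi_a$ each have frequency $(J^2+\mu_a^2)^{1/2}$.
In the polymer limit they therefore subtract exactly the zero-point energy
at $K=0$. The one-loop energy is $\sum_ln_lt_l$, with
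\begin{equation}\label{tl}
t_l=\int_{-\infty}^\infty\frac{{\rm d}\nu}{4\pi}\,
\ln\frac{\det[w^2+2wK+4\nu^2(m^2+S)]}{\det[w^2+4\nu^2(m^2+S)]}.
\end{equation}
If $K$ and $S$ are numbers, the integral is
\begin{equation}\label{scalar}
t_l=\sqrt{j^2+S+q_l}-\sqrt{j^2+S},\qquad
q_l=\frac K2+\frac J2\Big(\sqrt{J^2+2K}-J\Big).
\end{equation}
This also settles the matrix case. Up to a scalar factor, each logarithm
in (\ref{tl}) is of the form $\tr\ln(1+\alpha S+\beta K)$ with scalar
$\alpha,\beta$. So the Taylor coefficients of $t_l$ are those of
(\ref{scalar}), with $K^iS^k$ replaced by $\str K^iS^k$, the trace averaged
over all orderings of the factors.

In particular, at large $j$,
\begin{equation}
\begin{gathered}
t_l=\frac{\tr K}{2j}-\frac C{j^3}+O(j^{-5}),\\
C=\frac14\tr(KS+K^2)
=\frac12\sum_{a,b}g_{ab}(2g_{ab}+g_{aa}+g_{bb})\frac{f_af_b}{\mu_a\mu_b}.
\end{gathered}
\end{equation}
The binomial series gives
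$\sum_ln_le^{-\tau j}/j=m^{-1}(2\sinh\frac\tau2)^{-2m}$. By continuation
in $d$,
\begin{equation}
\sum_l\frac{n_l}j=0,\qquad
\sum_l\frac{n_l}{j^3}
=\frac1m\int_0^\infty\frac{\tau\,{\rm d}\tau}{(2\sinh\frac\tau2)^{2m}}
=\frac1\eps+\frac32+O(\eps).
\end{equation}
The counterterm is $g^0_{ab}-g_{ab}=g_{ab}(2g_{ab}+g_{aa}+g_{bb})/\eps$.
By (\ref{dE}) it adds $C/\eps$ to the classical energy. This cancels the
pole identically in $d$ and leaves $-3C/2$.

We now go to the fixed point, where to leading order
\begin{equation}
S_a=2\sum_bA_{ab}y_b,\qquad K_{ab}=2A_{ab}\sqrt{y_ay_b},\qquad
C=\frac12\sum_{a,b}A_{ab}y_ay_b .
\end{equation}
Equation (\ref{dE}) with $\delta g=\eps^2B$ and $\delta m=-\eps/2$ gives
the remaining terms of order one. Subtracting $\sum_af_a\Delta_a$ as in
(\ref{eta}), we arrive at
\begin{align}
F_1&=\frac12\sum_a(x_a-y_a)
+\frac12\sum_{a,b}\Big(B_{ab}-\frac32A_{ab}\Big)y_ay_b+h(S,K),
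\label{F1}\\
h(S,K)&=\sum_{j=1}^\infty
\Big[j^2t_{j-1}-\frac j2\tr K+\frac1{4j}\tr(KS+K^2)\Big].
\label{h}
\end{align}
The last sum is taken at $m=1$, and its terms are $O(j^{-3})$.

\section{Results}

Equations (\ref{mix}), (\ref{F1}) and (\ref{h}) give $F_0$ and $F_1$ for any
number of species. Two limits can be made more explicit. They involve the
parts of $h$ proportional to $K_{11}$ and to $K_{12}^2$ at
$S={\rm diag}(s,0)$. With $\mu=\sqrt{1+s}$ and $E_j=\sqrt{j^2+s}$,
expansion of (\ref{tl}) and integration by residues give the respective
coefficients
\begin{align}
h_1(s)&=\frac1{4\mu}-\frac12+\frac s4
+\sum_{j\ge2}\Big[\frac{j^2}{2E_j}-\frac j2+\frac s{4j}\Big],\\
h_2(s)&=\frac12-\frac1{8\mu(\mu+1)}
+\frac12\sum_{j\ge2}\Big[\frac1j
-\frac{j}{E_j(j^2-1)}\Big(j-\frac1{j+E_j}\Big)\Big].
\end{align}

The first limit is that of Cates and Witten \cite{CW}. The absorber has a
fixed number $f_1$ of arms, and $f_2$ is the order of the moment. We keep
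$s=2A_{12}\eps f_2$ fixed and expand in $x_1=\eps f_1$. The exponent
vanishes at $f_1=0$, so the omitted term of (\ref{ds}) is now $O(\eps^2)$.
In cases G and U,
\begin{equation}\label{CW}
\begin{split}
-\eta_{f_1f_2}={}&f_1(\mu-1)+\eps f_1^2\,\frac{2A_{11}-A_{12}s}{4\mu^2}\\
&+\frac{\eps f_1}{\mu}\Big[\frac{\mu-1}2+\frac{B_{12}-A_{12}}{2A_{12}}\,s
+2A_{11}h_1(s)+2A_{12}\,s\,h_2(s)\Big]+O(\eps^2).
\end{split}
\end{equation}

The second limit is the MAW star, which has $f$ species with one arm each.
A monomial of degree $r$ in the arm numbers involves at most $r$ species.
Summed over species it contributes at most $f^r$. Hence $F_0$ and $F_1$
again fix the powers $f^{L+1}$ and $f^L$ at order $\eps^L$.

Put $x=\eps f$. In the mixed state $S$ is a multiple $s$ of the identity,
with $s\sqrt{1+s}=x-\eps$. The matrix $K$ has one eigenvalue $s$ and $f-1$
eigenvalues $-s/(f-1)$. Expanding in $\eps$ at fixed $x$, and redefining $s$
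by $s\mu=x$ with $\mu=\sqrt{1+s}$, we find
\begin{equation}\label{MAW}
\begin{aligned}
F_0^{\rm MAW}&=x\Big(\frac{3\mu^2+1}{4\mu}-1\Big),\\
F_1^{\rm MAW}&=\frac{x-s}2-\frac s{4\mu}-\frac{s^2}4+h(s,s)-s\,h_1(s).
\end{aligned}
\end{equation}
Here $h(s,s)$ is (\ref{h}) for numbers $S=K=s$. The term $-s/4\mu$ comes
from the shift $x\to x-\eps$ in the leading order.

To recover the $\eps$-expansion we write
$h=\sum_{i\ge1,k\ge0}c_{ik}\str K^iS^k$. For $j=1$ we have $q_0=K/2$, and
for $j\ge2$
\[
q_l=K-\frac{K^2}{4J^2}+\frac{K^3}{4J^4}-\frac{5K^4}{16J^6}
+\frac{7K^5}{16J^8}-\dots,\qquad J^2=j^2-1 .
\]
Inserting this in (\ref{scalar}) leaves the sums
$\Lambda_{p,r}=\sum_{j\ge2}j^{-p}(j^2-1)^{-r}$. They obey
$\Lambda_{p,r}=\Lambda_{p-2,r}-\Lambda_{p,r-1}$. With $\zeta_p=\zeta(p)$,
partial fractions give
\[
\Lambda_{p,0}=\zeta_p-1,\quad\Lambda_{1,1}=\tfrac14,\quad
\Lambda_{-1,2}=\tfrac5{16},\quad
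\Lambda_{-1,3}=\tfrac14\zeta_3-\tfrac7{32},\quad
\Lambda_{-1,4}=\tfrac{45}{256}-\tfrac18\zeta_3 .
\]
The resulting $c_{ik}$ are listed in Table \ref{tc}.

\begin{table}[ht]
\centering
\caption{The constants $c_{ik}$ through fifth order.}\label{tc}
\medskip
\begin{tabular}{ll|ll}
\hline
$c_{10}$&$-1/4$&$c_{31}$&$(1+6\zeta_3-10\zeta_5)/64$\\
$c_{11}$&$1/8$&$c_{40}$&$(1+\zeta_3-5\zeta_5)/128$\\
$c_{20}$&$3/16$&$c_{14}$&$35(2\zeta_7-1)/512$\\
$c_{12}$&$(6\zeta_3-3)/32$&$c_{23}$&$5(7\zeta_7-\zeta_5-\zeta_3-3)/128$\\
$c_{21}$&$(3\zeta_3-2)/16$&$c_{32}$&$(35\zeta_7-15\zeta_5-9\zeta_3-4)/128$\\
$c_{30}$&$\zeta_3/16$&$c_{41}$&$(35\zeta_7-30\zeta_5+2\zeta_3-3)/256$\\
$c_{13}$&$(5-10\zeta_5)/64$&$c_{50}$&$(7\zeta_7-10\zeta_5+4\zeta_3+1)/256$\\
$c_{22}$&$(15+6\zeta_3-30\zeta_5)/128$&&\\
\hline
\end{tabular}
\end{table}

In case G the equations of state are $y_1=x_1(1+y_2)^{-1/2}$ and
$y_2=x_2(1+y_1)^{-1/2}$. By (\ref{dE}), the part of $F_0$ of degree $L+1$
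is $1/L$ times that of $C=y_1y_2/2$. Lagrange inversion in two variables
\cite{Good} then gives every leading coefficient:
\begin{equation}\label{G0}
F_0^{\rm G}=\sum_{i,k\ge1}\frac1{2ik}
\binom{-k/2}{i-1}\binom{-i/2}{k-1}x_1^ix_2^k .
\end{equation}
For $F_1$ put $\sigma=y_1+y_2$ and $P=y_1y_2$. The nonzero traces through
fifth order are
\begin{gather*}
\str K^2=2P,\quad\str K^2S=\sigma P,\quad
\str K^2S^2=\tfrac23P(\sigma^2-P),\\
\str K^4=2P^2,\quad\str K^2S^3=\tfrac12\sigma P(\sigma^2-2P),\quad
\str K^4S=\sigma P^2 .
\end{gather*}
They are converted to $X=x_1+x_2$ and $p=x_1x_2$ by means of
\begin{align*}
X-\sigma&=P-\tfrac18\sigma P+\tfrac1{16}P(\sigma^2-2P)
-\tfrac5{128}\sigma P(\sigma^2-3P)+\dots,\\
P&=p\big[1-\tfrac12X+\tfrac38X^2-\tfrac1{16}X(5X^2+p)+\dots\big].
\end{align*}
The outcome, through five loops, is
\begin{align}
F_0^{\rm G}={}&\frac p2-\frac{pX}8+\frac{pX^2}{16}
-\frac{pX(5X^2+p)}{128}+\frac{pX^2(7X^2+4p)}{256}+\dots,\\
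F_1^{\rm G}={}&\frac{3p}8+\frac{3(\zeta_3-2)}{16}pX
+\frac p{64}\Big[(22-4\zeta_3-10\zeta_5)X^2+(4-13\zeta_3+5\zeta_5)p\Big]
\nonumber\\
&+\frac{pX}{256}\Big[(35\zeta_7+15\zeta_5+9\zeta_3-82)X^2
-(35\zeta_7-40\zeta_5-54\zeta_3+42)p\Big]+\dots
\end{align}
In case MAW we insert $s=x-\frac12x^2+\frac58x^3-x^4+\frac{231}{128}x^5-\dots$
in (\ref{MAW}) and obtain
\begin{align}
F_0^{\rm MAW}={}&\frac{x^2}4-\frac{x^3}8+\frac{x^4}8-\frac{21x^5}{128}
+\frac{x^6}4+\dots,\\
F_1^{\rm MAW}={}&-\frac x4+\frac{7x^2}{16}+\frac{\zeta_3-3}4x^3
+\frac{178-29\zeta_3-55\zeta_5}{128}x^4\nonumber\\
&+\frac{182\zeta_7+140\zeta_5+70\zeta_3-705}{256}x^5+\dots
\end{align}
In case U the same substitution is made with
$S={\rm diag}(\frac12y_1+\frac34y_2,\frac34y_1)$, $K_{11}=\frac12y_1$,
$K_{12}^2=\frac9{16}y_1y_2$ and $K_{22}=0$. Its fourth and fifth orders are
given in Table \ref{tU}.

\begin{table}[ht]
\centering\small
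\caption{Coefficients of $\eps^Lf_1^if_2^k$ in $2^{18}\eta^{\rm U}_{f_1f_2}$
for $i+k=L+1$ (left) and $i+k=L$ (right).}\label{tU}
\medskip
\begin{tabular}{c|cr|cl}
\hline
$L$&$(i,k)$&&$(i,k)$&\\
\hline
4&(5,0)&2688&(4,0)&$-26752+8320\zeta_3+9600\zeta_5$\\
&(4,1)&27624&(3,1)&$-199768+59328\zeta_3+80160\zeta_5$\\
&(3,2)&47808&(2,2)&$-212496+72144\zeta_3+79920\zeta_5$\\
&(2,3)&24192&(1,3)&$-46872+10368\zeta_3+21600\zeta_5$\\
&(1,4)&3240&&\\
\hline
5&(6,0)&$-2048$&(5,0)&$26256-6272\zeta_3-7040\zeta_5-6944\zeta_7$\\
&(5,1)&$-26613$&(4,1)&$264314-57027\zeta_3-73665\zeta_5-80325\zeta_7$\\
&(4,2)&$-67104$&(3,2)&$468672-115155\zeta_3-136755\zeta_5-131670\zeta_7$\\
&(3,3)&$-57510$&(2,3)&$243486-53271\zeta_3-70335\zeta_5-73710\zeta_7$\\
&(2,4)&$-18144$&(1,4)&$33264-5103\zeta_3-6885\zeta_5-14175\zeta_7$\\
&(1,5)&$-1701$&&\\
\hline
\end{tabular}
\end{table}

The only diagrammatic input so far has been (\ref{beta}), so the known
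series provide an independent test. Through order $\eps^3$ our formulas
agree with all terms of the two highest degrees in the three expansions of
\cite{FH}. At order $\eps^4$ the nine entries of Table \ref{tU} agree with
Eq.~(9) of \cite{SF}, and the MAW terms agree with Eq.~(10) there. The
terms of order $\eps^5$ are the first predictions. The exponent of a
network is a linear combination of star exponents \cite{Dup89,FH}, so the
results carry over to networks.

It remains to decide when the mixed state is the minimum in (\ref{var}).
Consider two species with $x_a>0$, $A_{aa}\ge0$ and $A_{12}>0$, and let $K$
be evaluated in the mixed state. We prove two statements.
\begin{itemize}
\item[(a)] \emph{If $K_{12}\le3/2$, the mixed state is the only minimizer
of $\E$.}
\item[(b)] \emph{If $4K_{12}^2>(3+2K_{11})(3+2K_{22})$, no minimizer is
rotationally symmetric.}
\end{itemize}
In case G the two conditions are complementary. The star is mixed precisely
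when $y_1y_2\le9/4$, and the transition line is
\begin{equation}\label{line}
\eps f_1=\frac{3t}2\sqrt{1+\frac3{2t}},\qquad
\eps f_2=\frac3{2t}\sqrt{1+\frac{3t}2},\qquad 0<t<\infty .
\end{equation}
For equal arm numbers it lies at $\eps f_1=\eps f_2=3\sqrt{10}/4$. Beyond
the line, $F_0$ is strictly smaller than the analytic continuation of
(\ref{G0}). The transition is continuous: as the line is approached,
minimizers converge by compactness to a minimizer on the line, which by (a)
is the mixed state.

In case U the star is mixed for $y_1y_2\le4$ and demixed for
$y_1y_2>4+4y_1/3$. In both cases the limit (\ref{CW}) lies in the mixed
region.

To prove (b), perturb $\psi_a$ by $\alpha_a/\sqrt{y_a}$ times a normalized
harmonic with $l=1$, and restore the normalization. To second order $\E$
changes by $\frac12\sum_{a,b}\alpha_a(3+2K)_{ab}\alpha_b$. Under the
condition in (b) this form takes negative values. Since the mixed state is
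the best state with constant profiles, (b) follows.

Statement (a) is global, and it requires a bound on how fast the overlap of
the two species can fall. Put $I=\av{\psi_1^2\psi_2^2}$ and
$\delta=\sqrt{D_1D_2}$. We shall show that
\begin{equation}\label{key}
I\ge1-\tfrac43\delta+\tfrac29\delta^2\qquad\text{for }\delta\le\tfrac32 .
\end{equation}
The constant $4/3$ is sharp, as the perturbation just used shows.

We need three known inequalities on $S^3$, with norms taken in the
normalized measure. The first two are the Poincar\'e and Sobolev
inequalities \cite{Beck},
\[
\|\chi-\av\chi\|_2^2\le\tfrac13\|\nabla\chi\|_2^2,\qquad
\|\chi\|_6^2\le\|\chi\|_2^2+\tfrac43\|\nabla\chi\|_2^2 .
\]
The third is the improved interpolation inequality of \cite{DE}. For
$\|\psi\|_2=1$ and $2<r\le19/4$ it states
\[
\|\psi\|_r^{2+2\gamma/(r-2)}\le1+\tfrac13(r-2+\gamma)\|\nabla\psi\|_2^2,
\qquad\gamma=\tfrac4{25}(r-1)\big(\tfrac{19}4-r\big).
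\]
At $r=12/5$ we have $\gamma=329/625>r-2$. We raise both sides to the power
$2(r-2)/(r-2+\gamma)$, which is less than one, and use Bernoulli's
inequality. This gives $\|\psi_1\|_{12/5}^4\le1+\frac4{15}D_1$.

Now let $\av\chi=0$ and let $c$ be any constant. By H\"older's inequality
and the three bounds,
\[
\big(c+\av{\psi_1^2\chi}\big)^2\le\|\psi_1\|_{12/5}^4\,\|c+\chi\|_6^2
\le\big(1+\tfrac4{15}D_1\big)\big(c^2+\tfrac53\|\nabla\chi\|_2^2\big).
\]
Choosing $c=\frac53\|\nabla\chi\|_2^2/\av{\psi_1^2\chi}$ we conclude that
\begin{equation}\label{lin}
|\av{\psi_1^2\chi}|\le\tfrac23\sqrt{D_1}\,\|\nabla\chi\|_2 .
\end{equation}

Put $\sigma_a=\sqrt{D_a/3}$, so that $\delta=3\sigma_1\sigma_2$. By symmetry
we may assume $0<\sigma_2\le\sigma_1$. Take $\chi=\psi_2-\av{\psi_2}$ and
define
\[
V=|\av{\psi_1^2\chi}|,\qquad W=\av{(1-\psi_1^2)\chi^2}.
\]
Then $V\le2\sigma_1\sigma_2$ by (\ref{lin}), and $1-I\le2V+W$ because
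$0\le\av{\psi_2}\le1$. For $0\le c\le1$ and a suitable choice of sign,
\[
2cV+W=\av{(1-\psi_1^2)(c\pm\chi)^2}
\le c^2+\sigma_2^2-\av{\psi_1(c\pm\chi)}^2 .
\]
Adding $2(1-c)V$ gives
\begin{equation}\label{shift}
1-I\le4\sigma_1\sigma_2(1-c)+c^2+\sigma_2^2-\av{\psi_1(c\pm\chi)}^2 .
\end{equation}

If $\sigma_1^2\ge1/2$, choose $c=2\sigma_1\sigma_2=2\delta/3\le1$ and drop
the last term. The right side becomes
$4\sigma_1\sigma_2-4\sigma_1^2\sigma_2^2+\sigma_2^2$, which is at most
$4\sigma_1\sigma_2-2\sigma_1^2\sigma_2^2$.

If $\sigma_1^2<1/2$, choose $c=\sigma_2/\sigma_1$ and put
$\omega=(1-\sigma_1^2)^{1/2}$. The Poincar\'e inequality gives
$\av{\psi_1}\ge\omega$ and $|\av{\psi_1\chi}|\le\sigma_1\sigma_2$. Hence
$\av{\psi_1(c\pm\chi)}\ge c(\omega-\sigma_1^2)>0$, and (\ref{shift}) yields
\[
1-I\le4\sigma_1\sigma_2+\sigma_2^2(2\omega-2-\sigma_1^2)
\le4\sigma_1\sigma_2-2\sigma_1^2\sigma_2^2 .
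\]
In both cases this is (\ref{key}).

We turn to the amplitudes $Y_a$. Let $z_0=K_{12}\le3/2$ and
$z=2A_{12}\sqrt{Y_1Y_2}$. In (\ref{var}) we use $\av{\psi_a^4}\ge1$ and
substitute $x_a^2=y_a^2(1+2\sum_bA_{ab}y_b)$. We then apply the inequality
of arithmetic and geometric means in the forms
\begin{gather*}
y_a^2/Y_a+Y_a\ge2y_a,\qquad 2y_a^3/Y_a+Y_a^2\ge3y_a^2,\\
y_1/Y_1+y_2/Y_2\ge2z_0/z,\qquad Y_1D_1+Y_2D_2\ge2\delta\sqrt{Y_1Y_2}.
\end{gather*}
All of these are equalities in the mixed state, and they give
\begin{equation}\label{amp}
4A_{12}(\E-\E_{\rm mixed})\ge Q-\Big(3z_0^2-\frac{2z_0^3}z\Big),
\qquad Q=2z\delta+z^2I .
\end{equation}

If $\delta\ge3/2$, then
$Q+2z_0^3/z\ge3z+2z_0^3/z\ge2\sqrt6\,z_0^{3/2}>3z_0^2$.
So let $\delta<3/2$, where (\ref{key}) applies. There are three ranges
of $z$.

For $z\le3/2$ we have $Q\ge z^2(1+\frac29\delta^2)$, while
$z^2\ge3z_0^2-2z_0^3/z$. The right side of (\ref{amp}) is nonnegative and
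vanishes only if $\delta=0$ and $z=z_0$.

For $z>3/2$ the bracket in (\ref{amp}) is at most
$\frac{27}4(1-1/z)$. If also $z<3$, minimizing over $\delta$ gives
$Q\ge z^2-2(z-\frac32)^2$. This exceeds $\frac{27}4(1-1/z)$ by
$(3-z)(2z-3)^2/4z>0$.

Finally, for $z\ge3$ we have $Q\ge z(2\delta+3I)>\frac32z$. This last
quantity exceeds $\frac{27}4(1-1/z)$ by $3(2z-3)(z-3)/4z\ge0$.

Thus $\E\ge\E_{\rm mixed}$. Equality requires $\delta=0$,
$Y_1D_1=Y_2D_2$ and $Y_a=y_a$, which is the mixed state. This proves (a).

\section{Conclusions}

\subsection{Convexity of the Spectra}

Two opposite convexity properties were read off from the resummed
third-order values in \cite{FH}, where they reconcile multifractal
behaviour with the constraints of field theory \cite{DL}. For case G in
$d=2,3$, strict convexity in $f_2$ was later proved by Lawler
\cite{Lawler}. Do the two properties persist when $f\eps$ is not small?
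At leading order (\ref{var}) shows that they do, in cases G and U and in
both phases.

When $A_{22}=0$, minimizing the terms of $\E$ that contain $Y_2$ gives
$x_2(1+D_2+2A_{12}Y_1I)^{1/2}$. So $F_0$ is a minimum of functions that are
affine in $x_2$, and it is concave in $x_2$. Hence $\eta_{f_1f_2}$ is convex
in $f_2$, as the moments of a measure require.

Next take a minimizer at $x+x'$. Keep its profiles and divide each $Y_a$ in
the ratio $x_a:x'_a$, which gives trial states at $x$ and $x'$. The first
sum in $\E$ is additive under this splitting. The interaction loses only
nonnegative cross terms. Therefore $F_0(x+x')\ge F_0(x)+F_0(x')$, which is
the repulsion $\eta_f+\eta_{f'}\ge\eta_{f+f'}$ between two stars.
Superadditivity at large charge is studied more generally in \cite{super}.

\subsection{Segregated Copolymer Stars}

In case G the mixed branch grows like $x^{4/3}$ along any ray. This is the
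law of a star that fills the sphere evenly \cite{DC}, and it does describe
$F_0^{\rm MAW}$. The true $F_0^{\rm G}$ grows only linearly:
\begin{equation}\label{seg}
F_0^{\rm G}(x_1,x_2)\le2\sqrt{x_1x_2}
=\lim_{t\to\infty}\frac1tF_0^{\rm G}(tx_1,tx_2).
\end{equation}
For the bound, place the species in the Dirichlet ground states of
complementary caps with opening angles $\theta_1+\theta_2=\pi$. On $S^3$
these have $1+D_a=(\pi/\theta_a)^2$. Then $\E=\sum_a\pi x_a/\theta_a$, whose
minimum is $(\sqrt{x_1}+\sqrt{x_2})^2$.

The limit follows from the standard segregation argument. The bound forces
the minimizers to have $D_a=O(1)$, $Y_a$ of order $t$, and $I=O(1/t)$.
Their limits thus have disjoint supports. Moreover
$\E/t\ge\sum_ax_a\sqrt{1+D_a}$, and among sets of given volume caps have
the lowest Dirichlet eigenvalue \cite{FHay}. This proves (\ref{seg}).
A resummation that treats both species as evenly spread therefore has the
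wrong power at large $f$, however many orders it uses.

The transition is sharp only as $\eps\to0$. In $d=3$ the exponent is
analytic in $f_2$ \cite{Gao}, so that at most a crossover can remain. Setting
$\eps=1$ in (\ref{line}) would place it near $f_1=f_2\approx2.4$, inside the
range tabulated in \cite{FH}. This is an extrapolation, and we make no
claim about numerical accuracy in $d=3$.

Three problems are left open. We have not obtained the terms of degree four
and lower at order $\eps^5$; the general six-loop renormalization group
functions \cite{BP}, together with the terms found here, should make them
accessible. We have not computed $F_1$ in the demixed phase. In case U the
position and the order of the transition between our two bounds remain to
be determined.

\begin{thebibliography}{99}
\bibitem{Dup89} B. Duplantier, J. Stat. Phys. {\bf 54} (1989) 581;
L. Sch\"afer, C. von Ferber, U. Lehr and B. Duplantier, Nucl. Phys. B
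{\bf 374} (1992) 473.
\bibitem{CW} M. E. Cates and T. A. Witten, Phys. Rev. A {\bf 35} (1987) 1809.
\bibitem{Dup88} B. Duplantier, Commun. Math. Phys. {\bf 117} (1988) 279.
\bibitem{FH} C. von Ferber and Yu. Holovatch, Europhys. Lett. {\bf 39}
(1997) 31, cond-mat/9705273; Phys. Rev. E {\bf 56} (1997) 6370.
\bibitem{SF} V. Schulte-Frohlinde, Yu. Holovatch, C. von Ferber and
A. Blumen, {\it Scaling of star polymers: high order results},
cond-mat/0311035.
\bibitem{2D} B. Duplantier, Phys. Rev. Lett. {\bf 82} (1999) 880;
G. F. Lawler, O. Schramm and W. Werner, Acta Math. {\bf 187} (2001) 275.
\bibitem{Shi} Q. Shi, R. Liu, X. Li, M. Li and Y. Deng, arXiv:2609.25968.
\bibitem{HORW} S. Hellerman, D. Orlando, S. Reffert and M. Watanabe,
JHEP {\bf 12} (2015) 071.
\bibitem{BCMR} G. Badel, G. Cuomo, A. Monin and R. Rattazzi,
JHEP {\bf 11} (2019) 110, arXiv:1909.01269.
\bibitem{ON} O. Antipin, J. Bersini, F. Sannino, Z.-W. Wang and C. Zhang,
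Phys. Rev. D {\bf 102} (2020) 045011; I. Jack and D. R. T. Jones,
arXiv:2101.09820.
\bibitem{UN} O. Antipin, J. Bersini, F. Sannino, Z.-W. Wang and C. Zhang,
arXiv:2006.10078; I. Jack and D. R. T. Jones, arXiv:2108.11161.
\bibitem{phiQ} Q. Jin and Y. Li, JHEP {\bf 10} (2022) 084;
A. Bednyakov and A. Pikelner, Phys. Rev. D {\bf 106} (2022) 076015.
\bibitem{inhom} S. Hellerman, N. Kobayashi, S. Maeda and M. Watanabe,
arXiv:1705.05825; D. Banerjee, S. Chandrasekharan, D. Orlando and
S. Reffert, arXiv:1902.09542.
\bibitem{BEC} E. Timmermans, Phys. Rev. Lett. {\bf 81} (1998) 5718;
P. Ao and S. T. Chui, Phys. Rev. A {\bf 58} (1998) 4836.
\bibitem{SLK} L. Sch\"afer, U. Lehr and C. Kappeler, J. Phys. I (France)
{\bf 1} (1991) 211.
\bibitem{Good} I. J. Good, Proc. Cambridge Philos. Soc. {\bf 56} (1960) 367.
\bibitem{Beck} W. Beckner, Ann. of Math. {\bf 138} (1993) 213.
\bibitem{DE} J. Dolbeault and M. J. Esteban, {\it Improved interpolation
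inequalities and stability}, Adv. Nonlinear Stud. {\bf 20} (2020) 277;
see also J. Demange, J. Funct. Anal. {\bf 254} (2008) 593.
\bibitem{DL} B. Duplantier and A. W. W. Ludwig, Phys. Rev. Lett. {\bf 66}
(1991) 247.
\bibitem{Lawler} G. F. Lawler, Math. Phys. Electron. J. {\bf 4} (1998),
paper 5.
\bibitem{super} T. Cohen et al., {\it Superadditivity at large charge},
arXiv:2503.16603.
\bibitem{DC} M. Daoud and J. P. Cotton, J. Physique {\bf 43} (1982) 531.
\bibitem{FHay} E. Sperner, Math. Z. {\bf 134} (1973) 317;
S. Friedland and W. K. Hayman, Comment. Math. Helv. {\bf 51} (1976) 133.
\bibitem{Gao} Y. Gao, X. Li, Y. Li, R. Liu and X. Liu, arXiv:2411.14921.
\bibitem{BP} A. Bednyakov and A. Pikelner, JHEP {\bf 04} (2021) 233.
\end{thebibliography}
\end{document}
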